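# Quartic exact and cubic approximation algorithms for the Fréchet distance between simple polygons

Claude

*Autonomous unpublished manuscript*

## Abstract

Comparing two filled shapes, rather than their outlines, is a basic task in geometric matching. The Fréchet distance does this by asking for a homeomorphism between the shapes that moves every point as little as possible.

We study the Fréchet distance between two simple polygons with $n$ vertices. The best previous algorithm is by Buchin, Buchin and Wenk (2006). It takes $n^{2\omega+1+o(1)}$ time, where $\omega\ge2$ is the matrix multiplication exponent. We give an exact algorithm that takes $O(n^4\log^4 n)$ time and a $(1+\varepsilon)$-approximation that takes $O(\varepsilon^{-1}n^3\log^4 n)$ time. Both are deterministic and avoid fast matrix multiplication. They rest on a new characterisation: a matching of the boundaries suffices as long as it never makes two distant diagonals cross.

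## 1 Introduction

Shapes in maps, medical images and computer-aided design are often represented as polygonal regions. Two regions may have similar boundaries and yet have no good correspondence between their interiors. The Fréchet distance between surfaces detects this, since it matches the interiors continuously as well.

Computing this distance is NP-hard for most classes of surfaces. Simple polygons are the principal exception, by a result of Buchin, Buchin and Wenk [4]. For polygons with $m$ and $n$ vertices, their algorithm takes $O(k\,M(mn)\log(mn))$ time. Here $k<m$ is the number of diagonals in a convex decomposition of the first polygon, and $M(x)$ is the time to multiply two $x\times x$ matrices.

For $m=n$ and $k=\Theta(n)$, this is $n^{5.5+o(1)}$ with the recently announced bound $\omega\le 9/4$ [14]. No progress on matrix multiplication can bring it below $n^5$. To our knowledge, the algorithm has not been improved in twenty years, and no faster $(1+\varepsilon)$-approximation is known.

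In this paper we break the $n^5$ barrier. With $N=m+n$, we compute the distance exactly in $O(m^2n^2\log^4N)$ time, and within a factor $1+\varepsilon$ in $O(\varepsilon^{-1}mnN\log^4N)$ time. We do not prove a matching lower bound, and it remains open whether the exact distance can be computed in cubic time.

Our algorithm has parallels with the work of Gudmundsson and Wong [10] on subtrajectory clustering. They share monotone paths between many reachability problems in one free space diagram, and they store reachability in a sparse graph on critical points. For polygons, the difficulty is that each diagonal constrains two distant parts of a monotone path, so paths cannot be shared freely. We identify places where sharing is always safe, and show that a few such places capture all of reachability.

Section 2 gives definitions and recalls the previous algorithm. Section 3 presents our key insights. Section 4 proves the characterisation, Section 5 gives the decision algorithm, and Section 6 derives the two running times.

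### 1.1 Related work

Alt and Godau [2] introduced the free space diagram and computed the Fréchet distance between curves in near-quadratic time. For recent progress on curves, see Chan and Hair [6].

For surfaces, Godau [9] proved NP-hardness. Hardness also holds for terrains and polygons with holes [3], and for real-valued surfaces [5]. Alt and Buchin [1] showed that the distance is upper semi-computable, and Nayyeri and Xu [13] showed decidability. The method of [4] has been extended to a 9-approximation for folded polygons [8], and to polygons with a constant number of holes [12]. These extensions do not improve the running time for simple polygons.

Besides the ideas of [4] and critical points as in [10], we use three known techniques. Charging work to the smaller of two subtrees follows Klein's algorithm for tree edit distance [11]. The balanced decomposition of a polygon is due to Chazelle [7]. Routing reachability through separators is familiar from planar graphs, for example from Thorup's oracles [15].

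## 2 Preliminaries

A simple polygon is a closed region of the plane, and we orient its boundary counterclockwise. We work in the real RAM with square roots.

**Problem 1.** Given simple polygons $P$ and $Q$ with $m$ and $n$ vertices, compute
$$\delta_F(P,Q)=\inf_\sigma\ \max_{x\in P}\|x-\sigma(x)\|,$$
where $\sigma$ ranges over the orientation-preserving homeomorphisms from $P$ to $Q$.

We fix a triangulation of each polygon, which takes $O(N\log N)$ time. An *edge* is a boundary edge, and a *diagonal* is an interior edge of the triangulation. The distance between two segments is the distance between their closest points. Points on a directed segment are compared by their order along it.

The algorithm of [4] has three steps. The first reduces the problem to the boundaries and the diagonals.

**Fact 1** (Buchin, Buchin and Wenk [4]). *Let $\sigma:\partial P\to\partial Q$ be an orientation-preserving homeomorphism that moves no point by more than $\delta$. Suppose that for every diagonal $ab$ of $P$, some path in $Q$ from $\sigma(a)$ to $\sigma(b)$ is within Fréchet distance $\delta$ of $ab$. Then $\delta_F(P,Q)\le\delta$.*

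This combines their theorem for shortest paths with their observation that shortcutting a path does not increase its Fréchet distance to a segment.

The second step views $\sigma$ as a monotone path in the free space diagram of $\partial P$ and $\partial Q$. For each diagonal, it stores a reachability matrix with $O(mn)$ rows and columns, and it combines these matrices along the dual tree. The third step is a binary search over critical values of $\delta$. We keep this outline, but replace both the condition on diagonals and the matrices.

We use two standard observations.

**Observation 2.** *Let $J_1,\dots,J_k$ be non-empty closed subsegments of a directed segment. There are points $t_1\le\dots\le t_k$ with $t_i\in J_i$ if and only if $\min J_i\le\max J_j$ for all $i<j$. In that case, $t_j=\max_{i\le j}\min J_i$ is such a choice.*

**Observation 3.** *Let $K$ be closed and convex. If two points are joined by a polygonal path in $P\cap K$, then the shortest path between them in $P$ lies in $K$.*

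*Proof.* Take a shortest path between the points in $P\cap K$. It bends only at vertices of $P$, since $P$ is locally convex elsewhere. Any corner that can be cut within $P$ can also be cut within $K$, so the path is locally shortest in $P$. In a simple polygon, a locally shortest path is the unique shortest path. ∎

## 3 Technical Overview

We reach our two running times through one decision algorithm, which rests on three insights.

### Key Insight 1: Only distant diagonals matter

Fact 1 asks for a path that follows each diagonal monotonically. We show that monotonicity comes for free once all diagonals of both polygons are considered together.

**Definition 4.** A *placement* consists of two parts.

- A cyclic order of all $m+n$ vertices that extends the cyclic orders of $P$ and of $Q$. It assigns each vertex to the edge of the other polygon between whose endpoints the vertex lies.
- For each vertex, a *point* on its assigned edge. The points on each edge must appear in the order of their vertices, and they may coincide.

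A diagonal of $P$ *crosses* a diagonal of $Q$ if their endpoints alternate in the cyclic order. The placement is *$\delta$-valid* if every vertex is within distance $\delta$ of its point, and any two crossing diagonals are within distance $\delta$ of each other.

**Theorem 5.** *The distance $\delta_F(P,Q)$ is the minimum $\delta$ for which a $\delta$-valid placement exists.*

### Key Insight 2: Reusing monotone paths at gates

In an ordinary free space diagram, two monotone paths that meet can exchange their tails. Diagonals obstruct this. A diagonal of $P$ may have one endpoint before the meeting point and one after it, and the exchange may make it cross a distant diagonal of $Q$.

Suppose, however, that both paths start on one side of a diagonal $g$ of $Q$, end on the other side, and pass an endpoint of $g$ in the same column. By Theorem 5, each remaining constraint splits into a condition before $g$ and a condition after $g$. The two conditions are independent, so the head of one path can be reused with the tail of the other.

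### Key Insight 3: A sparse reachability graph for the smaller subpolygon

Consider a subpolygon of $P$ with $s$ edges. A balanced decomposition of $Q$ gives each edge of $Q$ only $O(s\log n)$ places at which its paths need to be shared. We can therefore propagate reachability across the subpolygon in $O(sn\log^2N)$ time. At each triangle of $P$, we propagate across the smaller of the two subpolygons below it.

It remains to handle positions within an edge. We restrict them to finitely many *stations*.

**Subproblem 2.** We are given $P$, $Q$, $\delta$, and a finite set of stations on each edge of $Q$. For each vertex of $P$ and edge of $Q$, we are given the sorted list of stations on the edge within distance $\delta$ of the vertex. Each list has length at most $r$, where $1\le r\le m$. Decide whether there is a $\delta$-valid placement in which the point of every vertex of $P$ is a station.

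**Theorem 6.** *Subproblem 2 can be solved in $O(rmn^2\log^3N)$ time.*

Using critical points as stations loses nothing and gives $r\le m$. Thinning them out gives $r=O(1/\varepsilon)$. This yields our main results.

**Theorem 7.** *The Fréchet distance between two simple polygons can be computed in $O(m^2n^2\log^4N)$ time.*

**Theorem 8.** *For $0<\varepsilon\le1$, a $(1+\varepsilon)$-approximation of the Fréchet distance between two simple polygons can be computed in $O(\varepsilon^{-1}mnN\log^4N)$ time.*

## 4 Valid placements

This section proves Theorem 5. We convert homeomorphisms to placements and back, and then show that the minimum is attained.

### 4.1 From homeomorphisms to placements

**Lemma 9.** *If an orientation-preserving homeomorphism $\sigma:P\to Q$ moves no point by more than $\delta$, then there is a $\delta$-valid placement.*

*Proof.* Give each vertex $p$ of $P$ the point $\sigma(p)$, and each vertex $q$ of $Q$ the point $\sigma^{-1}(q)$. Order all vertices by the positions of $\sigma(p)$ and $q$ on $\partial Q$, putting $q$ first in case of a tie. This is a placement in which every vertex is within $\delta$ of its point.

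Suppose that a diagonal $d$ of $P$ crosses a diagonal $g$ of $Q$. Then $\sigma(d)$ and $g$ either share an endpoint or have alternating endpoints on $\partial Q$. In both cases they intersect, so $d$ is within distance $\delta$ of $g$. ∎

### 4.2 From placements to homeomorphisms

**Lemma 10.** *If there is a $\delta$-valid placement, then $\delta_F(P,Q)\le\delta$.*

*Proof.* Fix $\delta'>\delta$. Move the points of the placement slightly, keeping their order, so that they are distinct, interior to their edges, and within $\delta'$ of their vertices.

Define $\sigma:\partial P\to\partial Q$ as follows. It sends each vertex of $P$ to its point, sends the point of each vertex of $Q$ to that vertex, and is linear in between. This is an orientation-preserving homeomorphism. By convexity, it moves no point by more than $\delta'$. We verify the remaining hypothesis of Fact 1 in three steps.

First, we construct a path in $P$ for each diagonal $g=uv$ of $Q$. Let $K_g$ be the convex set of points within distance $\delta'$ of $g$. It contains $\sigma^{-1}(u)$ and $\sigma^{-1}(v)$. The diagonals of $P$ that cross $g$ are exactly those that separate these two points, and each of them meets $K_g$.

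Choose a point of $K_g$ on each such diagonal. Join $\sigma^{-1}(u)$, the chosen points in order, and $\sigma^{-1}(v)$ by segments. Consecutive points share a triangle, so the resulting path $\gamma_g$ lies in $P\cap K_g$. If $d$ crosses $g$, then the point chosen on $d$ splits $\gamma_g$ into two parts, one in each of the two closed subpolygons bounded by $d$.

Second, fix a diagonal $d=ab$ of $P$, directed from $a$ to $b$. Let $g_1,\dots,g_k$ be the diagonals of $Q$ that cross it, in order from $\sigma(a)$ to $\sigma(b)$. Each $J_i=d\cap K_{g_i}$ is a non-empty closed subsegment. We claim that $\min J_i\le\max J_j$ whenever $i<j$.

Suppose instead that $J_j$ lies strictly before $J_i$. Consider either subpolygon bounded by $d$. Walking from $a$ to $b$ along $\partial P$, we meet the endpoint of $\gamma_{g_i}$ no later than the endpoint of $\gamma_{g_j}$. Walking from $a$ to $b$ along $d$, we meet their chosen points in the opposite order. Hence the two paths intersect in this subpolygon.

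We thus obtain points $z$ and $z'$, one in each subpolygon, that lie on both paths. By Observation 3, the shortest path from $z$ to $z'$ in $P$ lies in both $K_{g_i}$ and $K_{g_j}$. This path meets $d$, so $J_i\cap J_j\neq\emptyset$. The contradiction proves the claim.

Third, Observation 2 gives points $t_1\le\dots\le t_k$ on $d$ with $t_i\in J_i$. Choose $w_i\in g_i$ within distance $\delta'$ of $t_i$. The polygonal path $\sigma(a),w_1,\dots,w_k,\sigma(b)$ lies in $Q$, because consecutive points share a triangle. Matching it linearly to $a,t_1,\dots,t_k,b$ shows that it is within Fréchet distance $\delta'$ of $d$.

Fact 1 now gives $\delta_F(P,Q)\le\delta'$. This holds for every $\delta'>\delta$, which proves the lemma. ∎

### 4.3 Critical values

Let $e$ be an edge of one polygon, and let $w,w'$ be vertices of the other, possibly equal. Define
$$\theta(e,w,w')=\min\bigl\{\max(\|w-x\|,\|w'-y\|)\ :\ x,y\in e,\ x\le y\bigr\}.$$
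The *critical values* are these numbers, together with the distances between a diagonal of $P$ and a diagonal of $Q$. There are $O(mnN)$ of them, and each can be computed in constant time.

**Lemma 11.** *There is a least $\delta$ for which a $\delta$-valid placement exists, and it is a critical value.*

*Proof.* Fix one of the finitely many cyclic orders. By Observation 2, it extends to a $\delta$-valid placement exactly when two conditions hold. First, $\delta\ge\theta(e,w,w')$ whenever $w$ and $w'$ are assigned to $e$ and $w$ is no later than $w'$. Second, $\delta$ is at least the distance between any two crossing diagonals. The least such $\delta$ is a maximum of critical values. Now minimise over the cyclic orders. ∎

Theorem 5 follows from Lemmas 9, 10 and 11.

## 5 The decision algorithm

This section proves Theorem 6. Section 5.1 restates Subproblem 2 in terms of monotone paths. Section 5.2 shows when paths can be reused, and Section 5.3 builds the reachability graph. Section 5.4 gives the algorithm and its analysis.

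### 5.1 Valid paths

Let $p_0,\dots,p_{m-1}$ be the vertices of $P$ in order, and let $p_m=p_0$. We write every diagonal of $P$ as $p_ip_j$ with $0\le i<j\le m-1$. Let $q_u$ and $e_u=q_uq_{u+1}$ denote the vertices and edges of $Q$, with indices taken modulo $n$.

The *rows* are the integers $0,\dots,2n-1$, and row $k$ stands for the edge $e_k$. Thus the rows traverse $\partial Q$ twice. A *state* of $p_i$ is a pair $(k,x)$, where $k$ is a row and $x$ is a station on $e_k$ within distance $\delta$ of $p_i$. States in the same row are ordered along $e_k$.

**Definition 12.** Let $0\le a<b\le m$. A *valid path* on $[a,b]$ consists of a state $(k_i,x_i)$ of $p_i$ for each $a\le i\le b$, and a point $t_u$ for each integer $k_a<u\le k_b$. We require $k_a\le\dots\le k_b\le k_a+n$ and the following conditions.

- **(V1)** If $k_i=k_{i+1}$, then $x_i\le x_{i+1}$.
- **(V2)** If $k_i<u\le k_{i+1}$, then $t_u$ lies on $p_ip_{i+1}$ within distance $\delta$ of $q_u$. We say that the path *passes $u$ in column $i$ at time $t_u$*. The times in one column are non-decreasing in $u$.
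- **(V3)** For each diagonal $p_ip_j$ with $a\le i<j\le b$, every diagonal of $Q$ that separates $e_{k_i}$ from $e_{k_j}$ is within distance $\delta$ of $p_ip_j$.

Let $R(a,b)$ be the set of pairs (first state, last state) of valid paths on $[a,b]$.

**Lemma 13.** *Subproblem 2 has a positive answer if and only if $((k,x),(k+n,x))\in R(0,m)$ for some state $(k,x)$ of $p_0$ with $k<n$.*

*Proof.* Given a placement, let $e_{k_0}$ be the edge assigned to $p_0$, with $0\le k_0<n$. Let $k_i-k_0$ count the vertices of $Q$ from $p_0$ to $p_i$ in the cyclic order, so that $k_m=k_0+n$. Conversely, such a sequence of rows determines a cyclic order.

Conditions (V1) and (V2), together with $x_m=x_0$, say that the points on each edge are in order. The required distances from vertices to their points are part of (V2) and of the definition of a state.

Finally, a diagonal of $Q$ crosses $p_ip_j$ exactly when just one of its endpoints is among $q_{k_i+1},\dots,q_{k_j}$. This happens exactly when it separates $e_{k_i}$ from $e_{k_j}$. So (V3) is the condition on crossing diagonals. ∎

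We compute $R$ along a binary tree. Its leaves are the intervals $[i,i+1]$ for $0\le i<m$. For each triangle $p_ap_cp_b$ with $a<c<b\le m-1$, the node $[a,b]$ has children $[a,c]$ and $[c,b]$. The root $[0,m]$ has children $[0,m-1]$ and $[m-1,m]$. The *size* of $[a,b]$ is $b-a$.

Call rows $k\le l\le k+n$ *compatible* with a node $[a,b]$ if they satisfy the condition in (V3) for the diagonal $p_ap_b$. If the node is not a diagonal, all such pairs of rows are compatible. Every other diagonal within $[a,b]$ lies within one of its two children. Definition 12 therefore gives the following.

**Observation 14.**

1. *Let $[a,b]$ have children $[a,c]$ and $[c,b]$. Then $(\alpha,\beta)\in R(a,b)$ if and only if the rows of $\alpha$ and $\beta$ are compatible with $[a,b]$, and some state $\mu$ satisfies $(\alpha,\mu)\in R(a,c)$ and $(\mu,\beta)\in R(c,b)$.*
2. *A pair in $R(a,b)$ remains in $R(a,b)$ if its first state is lowered, or its last state is raised, to another state in the same row.*

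We call $\mu$ in part 1 a *witness* for $(\alpha,\beta)$. We say that a pair *dominates* the pairs obtained from it as in part 2. A pair of $R(a,b)$ is *extreme* if no other pair of $R(a,b)$ dominates it. For fixed rows $k$ and $l$ there are at most $r$ extreme pairs, and they are ordered in the same way by their first and by their last states.

The *table* of a node stores these sorted lists for all $k$ and $l$. At an internal node, it also stores a witness for each extreme pair. A table has size $O(rn^2)$. A witness for a pair is also a witness for every pair that it dominates. Hence one binary search in the table performs any of the following lookups:

- test whether a pair belongs to $R(a,b)$, and find a witness for it;
- find the least last state in a given row for a given first state;
- find the greatest first state in a given row for a given last state.

Following witnesses down to the leaves associates a valid *witness path* with each pair of $R(a,b)$. At a leaf, we use the times given by the formula in Observation 2.

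### 5.2 Reusing paths

Let $k\le l\le k+n$. Call $(g,u)$ a *gate* for rows $k,l$ if $g$ is a diagonal of $Q$ and $u$ is the only integer in $(k,l]$ for which $q_u$ is an endpoint of $g$. Every diagonal that separates $e_k$ from $e_l$ gives a gate. A gate of a valid path is a gate for its first and last rows.

**Lemma 15.** *Let $\pi$ and $\pi'$ be valid paths on $[a,b]$ with a common gate $(g,u)$. Suppose that they pass $u$ in the same column $i$, at times $t_u\le t'_u$. Then the first state of $\pi$ and the last state of $\pi'$ form a pair in $R(a,b)$.*

*Proof.* We use primes for the rows and times of $\pi'$. Take the states of $\pi$ at indices up to $i$, and those of $\pi'$ at indices from $i+1$ on. Take the times of $\pi$ for integers up to $u$, and those of $\pi'$ for integers beyond $u$. We show that the result is a valid path.

Let $v<u<v+n$, where $q_v$ is the other endpoint of $g$. Since $(g,u)$ is a gate of both paths, their rows at indices up to $i$ lie in $[v,u-1]$. Likewise, their rows at indices from $i+1$ on lie in $[u,v+n-1]$. These two ranges are the two sides of $g$. In particular, the new rows are non-decreasing and span less than $n$.

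Condition (V1) is inherited, since the row changes between indices $i$ and $i+1$. Condition (V2) needs checking only in column $i$, where it follows from $t_u\le t'_u$.

For (V3), a diagonal $p_hp_j$ with $j\le i$ or $h>i$ inherits the condition from $\pi$ or $\pi'$. So let $h\le i<j$. Its new rows are $k_h$ and $k'_j$, which lie on opposite sides of $g$. The dual graph of $Q$ is a tree, so a diagonal that separates $e_{k_h}$ from $e_{k'_j}$ is of one of two kinds.

- It is $g$, or it lies between $e_{k_h}$ and $g$. Then it also separates $e_{k_h}$ from $e_{k_j}$, so it is within $\delta$ of $p_hp_j$ because $\pi$ is valid.
- It lies between $g$ and $e_{k'_j}$. Then it also separates $e_{k'_h}$ from $e_{k'_j}$, so it is within $\delta$ of $p_hp_j$ because $\pi'$ is valid.

Thus (V3) holds. ∎

### 5.3 The reachability graph

We first choose a gate for each pair of rows. A triangulated polygon with $f\ge2$ triangles has a diagonal that leaves at most $(2f+1)/3$ triangles on each side [7]. Split $Q$ recursively by such diagonals, and let $Q_g$ be the region that is split by $g$. Each triangle lies in $O(\log n)$ regions.

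Call rows $k,l$ *direct* if $e_k$ and $e_l$ belong to the same triangle. Each row is in $O(1)$ direct pairs. For any other pair $k\le l\le k+n$, take the smallest region $Q_g$ that contains both triangles. Then $g$ separates $e_k$ from $e_l$, and we let the resulting gate $(g,u)$ be the *chosen gate* of $k,l$. All chosen gates can be found in $O(n^2\log n)$ time.

Now fix a node $[a,b]$ of size $s$. A *port* is a triple $\kappa=(g,u,i)$, where $q_u$ is an endpoint of $g$, $0<u<2n$, and $a\le i<b$. For each port $\kappa$ and row $k$, we keep two lists, $\mathrm{In}(\kappa,k)$ and $\mathrm{Out}(\kappa,k)$.

We fill the lists as follows. Consider each extreme pair $((k,x),(l,y))$ whose rows are not direct. Let $(g,u)$ be the chosen gate of $k,l$, and suppose that the witness path passes $u$ in column $i$ at time $t$. For $\kappa=(g,u,i)$, add $(x,t)$ to $\mathrm{In}(\kappa,k)$ and add $(t,y)$ to $\mathrm{Out}(\kappa,l)$.

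These lists describe a directed graph. The times at each port form an increasing chain. The In lists lead from states of $p_a$ into the chains, and the Out lists lead from the chains to states of $p_b$. This graph plays the role of the reachability graph of [10]. We search it one list at a time, in order to answer two kinds of queries.

- A *forward query* supplies at most one state $(k,x_k)$ of $p_a$ in each row. For each row $l$, it asks for the least state $\beta$ of $p_b$ in that row such that $((k,x_k),\beta)\in R(a,b)$ for some $k$. It also asks for such a $k$.
- A *backward query* supplies at most one state $(l,y_l)$ of $p_b$ in each row. For each row $k$, it asks for the greatest state $\alpha$ of $p_a$ in that row such that $(\alpha,(l,y_l))\in R(a,b)$ for some $l$. It also asks for such an $l$.

**Lemma 16.** *Suppose that the tables of a node of size $s$ and of its descendants are known, and that the times at the leaves can be read in constant time. After $O(rsn^2\log N)$ preprocessing time, each forward or backward query can be answered in $O(sn\log^2N)$ time.*

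*Proof.* We answer a forward query in three steps.

1. For each port $\kappa$, find the least $t$ such that $(x,t)\in\mathrm{In}(\kappa,k)$ and $x\ge x_k$ for some supplied state $(k,x_k)$. Call it $t_\kappa$, and remember $k$. Skip ports with no such $t$.
2. For each non-empty list $\mathrm{Out}(\kappa,l)$, find the least $y$ among its elements $(t',y)$ with $t'\ge t_\kappa$. Propose $(l,y)$, together with the row remembered for $\kappa$.
3. For each supplied state $(k,x_k)$ and each direct pair $k,l$, look up the least last state in row $l$ and propose it, together with $k$.

In each row, we return the least proposal.

Every proposal is reachable. This is clear in step 3. A proposal in step 2 comes from two witness paths with a common gate, which pass it in the same column at times $t_\kappa\le t'$. Lemma 15 gives $((k,x),(l,y))\in R(a,b)$. Since $x_k\le x$, Observation 14 gives $((k,x_k),(l,y))\in R(a,b)$.

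Conversely, suppose that $((k,x_k),(l,y^*))\in R(a,b)$. If $k,l$ are direct, step 3 makes a proposal no greater than $y^*$. Otherwise, the pair is dominated by an extreme pair $((k,x),(l,y))$ with $x\ge x_k$ and $y\le y^*$. Let $\kappa$ and $t$ be the port and time of this extreme pair. Step 1 finds $t_\kappa\le t$, so step 2 makes a proposal no greater than $y$. Hence the answer is correct.

A backward query is answered in the opposite direction. At each port, take the greatest time among Out elements $(t,y)$ with $y\le y_l$. In each In list of that port, take the greatest $x$ among elements whose time is no later. Direct pairs are looked up as before. The same argument proves correctness.

We now bound the preprocessing time. To find where a witness path passes $u$, start at the node and look up the witness. Descend to the left child if $u$ is at most the row of the witness, and to the right child otherwise. After at most $s$ lookups we reach the leaf that gives the column and the time. There are $O(rn^2)$ extreme pairs, so this takes $O(rsn^2\log N)$ time. Within the same bound, we sort each list by each coordinate and store running minima and maxima of the other coordinate.

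Finally, we bound the query time. A list for row $k$ at port $(g,u,i)$ is non-empty only if the triangle of $e_k$ lies in $Q_g$. For a fixed row, there are thus $O(\log n)$ choices of $g$, at most four choices of $u$, and $s$ choices of $i$. So there are $O(sn\log n)$ non-empty lists. A query makes one binary search in each of them, and $O(n)$ further lookups. ∎

### 5.4 The algorithm

We begin with the compatibility tests. For each diagonal $d$ of $P$, delete from the dual tree of $Q$ all diagonals at distance greater than $\delta$ from $d$, and label the remaining components. Rows $k\le l\le k+n$ are compatible with $d$ exactly when the triangles of $e_k$ and $e_l$ have the same label.

Next, we compute the table of each leaf $[i,i+1]$. For each row $k$, scan the rows $l=k+1,\dots,\min(k+n,2n-1)$. Using Observation 2, maintain whether $q_{k+1},\dots,q_l$ have ordered points on $p_ip_{i+1}$ within distance $\delta$, and record the time of $q_l$. If such points exist, the only extreme pair for $k,l$ joins the greatest state of $p_i$ in row $k$ to the least state of $p_{i+1}$ in row $l$, provided both states exist. For $l=k$, the only condition is (V1), and we obtain the extreme pairs by merging two sorted lists of stations.

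We then process the internal nodes from the bottom up. Let $[a,b]$ have children $[a,c]$ and $[c,b]$, and suppose first that $[c,b]$ is no larger than $[a,c]$. Preprocess $[c,b]$ by Lemma 16. For each state $\alpha$ of $p_a$, do the following.

1. In each row $z$, look up the least state $\mu_z$ with $(\alpha,\mu_z)\in R(a,c)$, if there is one.
2. Submit these states as a forward query on $[c,b]$.
3. For each returned state $\beta$ whose row is compatible with that of $\alpha$, record $(\alpha,\beta)$. Its witness is $\mu_z$, where $z$ is the row returned with $\beta$.

Discarding the dominated pairs gives the table of $[a,b]$.

If instead $[a,c]$ is smaller, we preprocess $[a,c]$ and proceed symmetrically. For each state $\beta$ of $p_b$, we look up the greatest state of $p_c$ in each row that forms a pair of $R(c,b)$ with $\beta$. We submit these states as a backward query on $[a,c]$, and record the compatible answers.

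At the root, we test the condition of Lemma 13.

**Lemma 17.** *The algorithm computes every table correctly.*

*Proof.* The leaf tables follow from Definition 12 and Observation 2. Consider an internal node at which we use forward queries. The other case is symmetric.

By Observation 14, every recorded pair lies in $R(a,b)$ and has a correct witness. Conversely, let $(\alpha,\beta^*)\in R(a,b)$ have a witness $\mu$ in row $z$. Then $\mu_z\le\mu$, so $(\mu_z,\beta^*)\in R(c,b)$. By Lemma 16, the query returns a state $\beta\le\beta^*$ in the row of $\beta^*$, and $(\alpha,\beta)$ is recorded. Thus every pair of $R(a,b)$ is dominated by a recorded pair, and the pairs that we keep are exactly the extreme ones. ∎

*Proof of Theorem 6.* Correctness follows from Lemmas 13 and 17. The compatibility tests, chosen gates and leaf tables take $O(rmn^2+n^2\log n)$ time in total.

Consider an internal node whose smaller child has size $s$. We preprocess this child once and make at most $2rn$ queries. By Lemma 16, this takes $O(rsn^2\log^2N)$ time, which also covers the lookups and the removal of dominated pairs.

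Each time a leaf lies in the smaller child of a node, the size at least doubles on passing to that node. Hence the values of $s$ sum to at most $m\log_2m$. The total time is $O(rmn^2\log^3N)$. ∎

## 6 Computing the distance

This section proves Theorems 7 and 8. In both cases we choose stations, apply Theorem 6, and search over the critical values. Listing and sorting the critical values takes $O(mnN\log N)$ time.

### 6.1 Exact algorithm

Fix $\delta$. For each edge $e$ of $Q$ and each vertex $p$ of $P$ within distance $\delta$ of $e$, call the first point of $e$ within distance $\delta$ of $p$ a *critical point*. Each edge has at most $m$ critical points. As in [2] and [10], these points are enough.

**Lemma 18.** *If there is a $\delta$-valid placement, then there is one in which the point of every vertex of $P$ is a critical point.*

*Proof.* Keep the cyclic order and the points of the vertices of $Q$. On each edge of $Q$, replace the points of the assigned vertices by those given by the formula in Observation 2. These are critical points, they are in order, and each is within $\delta$ of its vertex. Crossings depend only on the cyclic order, so they are unchanged. ∎

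*Proof of Theorem 7.* Use all critical points as stations, with $r=m$. The lists of stations can be built in $O(m^2n)$ time. By Theorem 5 and Lemma 18, Subproblem 2 has a positive answer exactly when $\delta_F(P,Q)\le\delta$. Theorem 6 decides this in $O(m^2n^2\log^3N)$ time.

By Theorem 5 and Lemma 11, the distance is a critical value. A binary search finds it with $O(\log N)$ decisions. ∎

### 6.2 Approximation algorithm

**Lemma 19.** *Let $\delta\ge0$ and $0<\varepsilon\le1$. There is a test, running in $O(\varepsilon^{-1}mn^2\log^3N)$ time, that accepts if $\delta_F(P,Q)\le\delta$ and rejects if $\delta_F(P,Q)>(1+\varepsilon)\delta$.*

*Proof.* On each edge of $Q$, scan the critical points for $\delta$ in order. Keep the first one, and then keep each one that is more than $\varepsilon\delta$ beyond the last one kept. Use the kept points as stations, and solve Subproblem 2 with distance parameter $(1+\varepsilon)\delta$.

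The points of an edge within distance $(1+\varepsilon)\delta$ of a vertex form a segment of length at most $4\delta$. So we may take $r=\min(m,\lceil4/\varepsilon\rceil+1)$. The lists of stations can be built in $O(mn(r+\log N))$ time, and Theorem 6 gives the running time.

If the test accepts, then $\delta_F(P,Q)\le(1+\varepsilon)\delta$ by Lemma 10. Conversely, suppose that $\delta_F(P,Q)\le\delta$. Take the placement given by Theorem 5 and Lemma 18. Move the point of each vertex of $P$ back to the last station at or before it. This preserves the order on every edge and moves each point by at most $\varepsilon\delta$. The resulting placement is $(1+\varepsilon)\delta$-valid, so the test accepts. ∎

*Proof of Theorem 8.* Let $c_1<\dots<c_L$ be the critical values. The distance is one of them, so the test of Lemma 19 accepts $c_L$. With $O(\log N)$ tests, a binary search finds an accepted value $c_j$ such that either $j=1$ or $c_{j-1}$ is rejected. This does not require the test to be monotone.

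If $c_{j-1}$ is rejected, then $\delta_F(P,Q)>c_{j-1}$. Since the distance is a critical value, in both cases $\delta_F(P,Q)\ge c_j$. Since $c_j$ is accepted, $\delta_F(P,Q)\le(1+\varepsilon)c_j$. We return $(1+\varepsilon)c_j$. The total time is
$$O\bigl(mnN\log N+\varepsilon^{-1}mn^2\log^4N\bigr)=O\bigl(\varepsilon^{-1}mnN\log^4N\bigr).\qquad∎$$
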